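\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ad{\operatorname{ad}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\gl{\operatorname{gl}}
\newcommand\sll{\operatorname{sl}}
\newcommand\red{\mathrm{red}}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\fu{\mathfrak u}
\newcommand\fo{\mathfrak o}
\newcommand\fD{\mathfrak D}
\newcommand\fS{\mathfrak S}
\newcommand\fI{\mathfrak I}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}

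\begin{document}

\title{Tame locally extended affine Lie algebras of arbitrary nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morita and Yoshii classified the tame locally extended affine Lie algebras of
nullity $1$. We remove the restriction on the nullity. One construction yields
all tame locally extended affine Lie algebras, whatever the rank, and the
isotropic roots may generate any torsion-free abelian group. We determine when
two of the resulting algebras are isomorphic as triples, and in infinite rank
we list the centerless cores and their homogeneous derivations. We also show
that maximal locally affine Lie algebras of a given type are not unique.
\end{abstract}

\maketitle

The base field $F$ has characteristic $0$. The letter $G$ denotes a
torsion-free abelian group, which need not be free or of finite rank.
Associative algebras have an identity element.

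\section{Introduction}

Let $\cL$ be a Lie algebra with a subalgebra $\cH$ and a symmetric invariant
bilinear form $\cB$. For $\xi\in\cH^*$, let $\cL_\xi$ be the space of weight
$\xi$ for $\ad\cH$, and put $R=\{\xi\mid\cL_\xi\ne0\}$. Suppose that
\begin{itemize}
\item[(A1)] $\cL=\bigoplus_{\xi\in R}\cL_\xi$ and $\cL_0=\cH$;
\item[(A2)] $\cB$ is nondegenerate.
\end{itemize}
Each $\xi\in R$ is then represented by an element $t_\xi\in\cH$, and
\begin{equation}\label{txi}
[x,y]=\cB(x,y)t_\xi\qquad(x\in\cL_\xi,\ y\in\cL_{-\xi}).
\end{equation}
Let $R^\times$ consist of the roots with $\cB(t_\xi,t_\xi)\neq0$, and let
$R^0=R\setminus R^\times$. Following Morita and Yoshii \cite{MY1,MY2}, we call
$(\cL,\cH,\cB)$ a {\bf locally extended affine Lie algebra} ({\bf LEALA}) if,
in addition,
\begin{itemize}
\item[(A3)] $\ad x$ is locally nilpotent for $x\in\cL_\xi$, $\xi\in R^\times$;
\item[(A4)] $R^\times$ is nonempty and irreducible.
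\end{itemize}
The spaces $\cL_\xi$ with $\xi\in R^\times$ generate the {\bf core} $\cL_c$,
and $L=\cL_c/Z(\cL_c)$ is the {\bf centerless core}. A LEALA is {\bf tame} if
the core contains its own centralizer. The dimension of the $\Q$-span of $R^0$
is the {\bf null dimension}. It is called the {\bf nullity} when the group
$\langle R^0\rangle$ is free.

\medskip

Tame LEALAs have been classified in three cases.

(1) Nullity $0$ is treated in \cite{MY1}.

(2) Nullity $1$, the case of {\bf locally affine Lie algebras} ({\bf LALAs}),
is the main theorem of \cite{MY2}. Neeb \cite{N2} found the cores and the
minimal standard LALAs by another method.

(3) Neher \cite{Ne3} treated the case where $\dim\cH<\infty$ and
$\langle R^0\rangle$ is finitely generated.

\noindent
Neher's construction can also be carried out in infinite rank and for
torsion-free groups \cite[\S6]{Ne4}. It is not exhaustive there, since it adjoins
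only centroidal derivations to the core, and infinite diagonal matrices already
occur in (1) and (2). Our purpose is to classify tame LEALAs with no hypothesis
on the rank or on $R^0$.

\medskip

The centerless core $L$ is a locally Lie $G$-torus, where
$G=\langle R^0\rangle$. Let $\bar L$ be the span of those homogeneous
derivations of $L$ which agree with an inner derivation on every finite subset.
We show that the homogeneous skew derivations span the algebra
$$\fS=\bar L\rtimes\fD,$$
where $\fD$ consists of the skew centroidal derivations. In infinite rank, these
objects look as follows. Let $\fI$ be an infinite set.

\smallskip

[$\mathrm A_\fI$]\ \ Let $A$ be a twisted group algebra of $G$, and let $T_\fI$
be the space of all diagonal $\fI\times\fI$ matrices over $F$. Put
$\fu=(\gl_\fI(F)+T_\fI)\otimes A$. The off-diagonal matrices generate
$L=\sll_\fI(A)$. For $A=F[t^{\pm1}]$, this is a locally loop algebra.

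\smallskip

[$\mathrm B_\fI$, $\mathrm C_\fI$, $\mathrm D_\fI$, $\mathrm{BC}_\fI$]\ \
Let $A$ be a twisted group algebra of a subgroup of $G$, with a graded
involution. Take a graded hermitian or skew-hermitian $A$-module that is the sum
of $\fI$ hyperbolic planes and a graded anisotropic part (see Example
\ref{exV}). Let $\fu$ be the span of its homogeneous skew endomorphisms, and let
$L$ be generated by the root vectors of $\fu$.

\begin{theorem}\label{introcore}
These algebras $L$ are exactly the centerless cores of the tame LEALAs of
infinite rank. In each case, $\bar L$ is the image of $\fu$ in $\Der L$.
\end{theorem}

The list is the one suggested by the finite-rank theory
\cite{BM,BGK,BY,AB} and by the results of \cite{Ne1,Yo} on algebras graded by
infinite root systems. We give a direct proof, in which the natural module is
built inside $L$.

\smallskip

A tame LEALA acts on $L$ through a graded subalgebra $E$ with
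$L\subset E\subset\fS$. The main question is which $E$ occur, and in how many
ways. In nullity $1$, the algebra $\bar L/L$ is abelian, and the form can be
prescribed freely on a complement of $L$. If $A$ is not commutative, then
neither is $T_\fI\otimes A$, and it is no longer evident that the form of $L$
has any invariant extension to $\bar L$. We obtain one as a generalized limit
over Lie tori of finite rank and finite nullity. A double extension in the sense
of \cite{MR} then produces one LEALA for every $E$ whose degree zero part
separates the degrees. We compare any other LEALA with this one by embedding
both cores in $E^*$. The difference is a pair $(\tau,\psi)$, which combines the
affine cocycles of \cite{Ne3} with the forms $\psi_m$ of \cite{MY2}. Kath and
Olbrich \cite{KO} use a similar cohomological description for finite-dimensional
metric Lie algebras.

\smallskip

Section 2 collects facts on locally Lie $G$-tori, and Section 3 determines the
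centerless ones of infinite rank. Derivations are studied in Section 4. We
construct the algebras $\cL(E,\tau,\psi)$ and a vector space $H(E)$ in Section 5.
In Section 6, we complete the proof of the main result.

\begin{theorem}\label{main}
Let $L$ be a centerless locally Lie $G$-torus, $E$ an admissible subalgebra of
$\fS$, and $(\tau,\psi)$ a twisting pair for $E$.
\begin{enumerate}
\item $\cL(E,\tau,\psi)$ is a tame LEALA with centerless core $L$. Its null
dimension is the rank of $G$.
\item Every tame LEALA is isomorphic to one of these algebras.
\item The isomorphism classes of tame LEALAs with a given pair $(L,E)$
correspond bijectively to the orbits of the automorphism group of $(L,E)$ on
$H(E)$.
\end{enumerate}
\end{theorem}

Section 7 computes $H(E)$ for all nonzero subgroups $G$ of $\Q$. The case $G=\Z$
recovers the classification in \cite{MY2}. It also shows that each type of
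infinite rank contains $2^{|F|^{|\fI|}}$ pairwise non-isomorphic maximal LALAs.
As in \cite{Ne3}, we do not compute the cocycles in higher nullity, and in finite
rank we take the Lie torus $L$ as given. The principal result that we quote is
Neher's description of the derivations of a Lie torus (Theorem \ref{quoted}).

\section{Locally Lie $G$-tori}

Let $\Delta$ be a locally finite irreducible root system \cite{LN}, with root
lattice $Q$, indivisible roots $\Delta^\red$, and Cartan integers
$\langle\nu,\mu\rangle=2(\nu,\mu)/(\mu,\mu)$. Put $\Lambda=Q\oplus G$, and fix a
short root $\alpha$.

\begin{definition}
A {\bf locally Lie $G$-torus of type $\Delta$} is a $\Lambda$-graded Lie algebra
$L=\bigoplus L_\mu^g$ with the following properties, where
$L_\mu=\bigoplus_gL_\mu^g$.
\begin{itemize}
\item[(LT1)] $L_\mu=0$ for $\mu\notin\Delta\cup\{0\}$, and the degrees that
occur generate $\Lambda$.
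\item[(LT2)] The spaces $L_\mu$, $\mu\in\Delta$, generate $L$.
\item[(LT3)] $\dim L_\mu^g\le1$ for $\mu\in\Delta$, and $L_\mu^0\ne0$ for
$\mu\in\Delta^\red$.
\item[(LT4)] For $\mu\in\Delta$ and $0\ne x\in L_\mu^g$, there is
$y\in L_{-\mu}^{-g}$ such that $[x,y]$ acts on each $L_\nu$ as
$\langle\nu,\mu\rangle$.
\end{itemize}
An element $x$ as in (LT4) is a {\bf root vector}. We say that $L$ has
{\bf finite type} if $\Delta$ is finite and $G$ is finitely generated.
\end{definition}

We use the following facts from \cite[\S2]{MY2}. The algebra $L$ is perfect, its
center lies in $L_0$, and $L/Z(L)$ is a centerless locally Lie $G$-torus. The set
$$S=\{g\in G\mid L_\alpha^g\neq0\}$$
generates $G$. The spaces $L_\mu^0$, $\mu\in\Delta^\red$, generate a locally
finite split simple Lie algebra $\mathfrak g$ with root system $\Delta^\red$.
Finally, $\Delta$ is the directed union of its finite irreducible full
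subsystems containing $\alpha$.

By $\sll_2$-theory, for a root vector $x\in L_\mu$ and $\lambda\in Q$,
\begin{equation}\label{sl2}
(\ad x)^n\colon L_\lambda\longrightarrow L_{\lambda+n\mu}
\quad\text{is bijective if }\langle\lambda,\mu\rangle=-n<0.
\end{equation}

{\bf From now on, $L$ is centerless}, and we identify it with $\ad L$. The
element $[x,y]$ in (LT4) then depends only on $\mu$. We denote it by $\mu^\vee$;
these coroots span $L_0^0$. A {\bf form} means a symmetric invariant bilinear
form which is {\bf graded}, that is, which pairs only opposite degrees. For
$\phi\in\Hom(\Lambda,F)$, let $\partial_\phi$ be the derivation acting in degree
$\xi$ as $\phi(\xi)$. We view $\Hom(Q,F)$ and $\Hom(G,F)$ as summands of
$\Hom(\Lambda,F)$. Let $\Gamma=\Gamma(L)$ be the set of $\gamma\in G$ such that
the centroid of $L$ has a nonzero element $\chi^\gamma$ of degree $(0,\gamma)$.
We fix these elements, with $\chi^0=\mathrm{id}$.

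\begin{lemma}\label{basic}
\begin{enumerate}
\item $L$ has no graded ideals other than $0$ and $L$.
\item A nonzero form on $L$ is nondegenerate and unique up to a scalar.
\item Each $\chi^\gamma$ is bijective and unique up to a scalar, so $\Gamma$ is a
group. The $\chi^\gamma$ commute and are symmetric for every form.
\end{enumerate}
\end{lemma}

\begin{proof}
An ideal contained in $L_0$ is central by (LT2). Hence a nonzero graded ideal
contains a root vector, then a coroot $\mu^\vee$, and then every $L_\nu$ with
$(\nu,\mu)\ne0$. Irreducibility gives (1). The radical of a form is a graded
ideal, and so are the kernel and image of $\chi^\gamma$. Given two forms, a
nontrivial linear combination has $L_\alpha^0$ in its radical, and so vanishes.
Two centroid elements of equal degree are treated in the same way. The last
assertion follows from $L=[L,L]$.
\end{proof}

\begin{theorem}[Yoshii \cite{Y}, Neher {\cite[Theorem 9]{Ne2}}]\label{quoted}
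If $L$ has finite type, then it has a nonzero form, and
$$\Der L=L\oplus\bigoplus_{\gamma\in\Gamma}
\{\chi^\gamma\partial_\theta\mid\theta\in\Hom(G,F)\}.$$
\end{theorem}

Both statements are also recorded in \cite[\S2.2]{CNPY}. To apply them, consider
the pairs $\pi=(\Delta',G')$, where $\Delta'$ is a finite irreducible full
subsystem containing $\alpha$, and $G'$ is generated by a finite subset of $S$.
They form a directed set. Let $K_\pi$ be the subalgebra generated by the
$L_\mu^g$ with $\mu\in\Delta'$ and $g\in G'$. Then $L=\bigcup K_\pi$, and
$$L_\pi=K_\pi/Z(K_\pi)$$
is a centerless Lie $G'$-torus of finite type. Its root spaces can be identified
with the corresponding root spaces of $L$. A derivation or centroid element of
degree $(0,g)$, $g\in G'$, preserves the span of the generators of $K_\pi$.
Hence it acts on $K_\pi$ and on $L_\pi$.

\begin{lemma}\label{limit}
\begin{enumerate}
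\item $L$ has a nonzero form.
\item Every derivation of degree $0$ equals $\partial_\phi$ for a unique
$\phi\in\Hom(\Lambda,F)$.
\item If $g\notin\Gamma$, then $g\notin\Gamma(L_\pi)$ for all sufficiently large
$\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $K_\pi$ is perfect, its center lies in the radical of every form. Thus
$K_\pi$ has exactly one form taking the value $1$ on a fixed pair of root vectors
in $L_\alpha^0\times L_{-\alpha}^0$. By uniqueness, these forms are compatible.

(2) The derivation acts by a scalar on each root vector. By Theorem \ref{quoted},
it acts on $L_\pi$ as $\partial_{\phi_\pi}$ for a unique homomorphism
$\phi_\pi\colon\langle\Delta'\rangle\oplus G'\to F$. These homomorphisms are
compatible and define $\phi$.

(3) Suppose that $g\in\Gamma(L_\pi)$ for all $\pi$ in a cofinal set $P$. Then
$L_\alpha^g\neq0$. Normalize the centroid element $\chi_\pi$ of degree $g$ by
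prescribing its restriction $L_\alpha^0\to L_\alpha^g$. For $\pi\le\pi'$ in $P$,
the map $\chi_{\pi'}$ preserves the image of $K_\pi$ in $L_{\pi'}$. The quotient
of this image by its center is $L_\pi$, so $\chi_{\pi'}$ induces $\chi_\pi$ by
Lemma \ref{basic}(3).

Consequently, for each root vector $x$ there is $\chi x\in L$ whose image in
$L_\pi$ is $\chi_\pi x$ for all large $\pi\in P$. The same holds for brackets,
with $\chi[x,y]=[\chi x,y]$, and hence for every $x\in L$. An element of $L$ whose
image vanishes for all large $\pi\in P$ is central, and so is zero. Therefore
$\chi x$ is unique, and $\chi$ is a nonzero centroid element of degree $g$.
\end{proof}

\section{Locally Lie $G$-tori of infinite rank}

An infinite $\Delta$ has type $\mathrm A_\fI$, $\mathrm B_\fI$, $\mathrm C_\fI$,
$\mathrm D_\fI$ or $\mathrm{BC}_\fI$ for an infinite set $\fI$
\cite[Theorem 8.4]{LN}. We realize it in the usual way with orthonormal vectors
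$\epsilon_i$, $i\in\fI$, and put $\epsilon_{-i}=-\epsilon_i$. An
{\bf associative torus} is a nonzero $G$-graded associative algebra $A$ such that
$\dim A^g\le1$ and all nonzero homogeneous elements are invertible. Equivalently,
it is a twisted group algebra of a subgroup of $G$.

\begin{example}\label{exV}
Let $A$ be an associative torus. We define graded right $A$-modules
$V=\bigoplus V_\nu^g$ of two kinds. In both, $v_j$ is a free generator of
$V_{\epsilon_j}$ of $G$-degree $0$, and the $G$-degrees of $V$ are required to
generate $G$.

{\bf Linear case.} Put $V=\bigoplus_{i\in\fI}v_iA$. Let $\fu$ be the span of the
homogeneous $A$-linear endomorphisms of $V$.

{\bf Unitary case.} Let $a\mapsto\bar a$ be a graded involution of $A$, and let
$\varepsilon=\pm1$. Put
$$V=V_0\perp\bigoplus_{i\in\fI}(v_iA\oplus v_{-i}A).$$
Here $V$ carries a bilinear map $h\colon V\times V\to A$ that adds $G$-degrees,
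pairs only opposite weights $\nu$, and satisfies
$$h(va,wb)=\bar a\,h(v,w)\,b,\qquad h(w,v)=\varepsilon\,\overline{h(v,w)},\qquad
h(v_i,v_{-i})=1\quad(i\in\fI).$$
We require that $\dim V_0^g\le1$, and that $h(v,v)\neq0$ for $0\ne v\in V_0^g$. We
also require one of the following conditions.
\begin{itemize}
\item Type $\mathrm C_\fI$: $\varepsilon=-1$ and $V_0=0$.
\item Type $\mathrm D_\fI$: $\varepsilon=1$, $V_0=0$, and the involution is trivial.
\item Type $\mathrm B_\fI$ or $\mathrm{BC}_\fI$: $\varepsilon=1$ and $V_0^0\ne0$.
The type is $\mathrm B_\fI$ when the involution is trivial.
\end{itemize}
Let $\fu$ be the span of the homogeneous $A$-linear endomorphisms that are skew
for $h$.

In both cases, $L(V)$ is the subalgebra of $\fu$ generated by the $\fu_\mu$ with
$\mu\neq0$.
\end{example}

We record the root spaces in the unitary case. The operator
$$T(u,w)\colon v\longmapsto u\,h(w,v)-\varepsilon\,w\,h(u,v)$$
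belongs to $\fu$, and $[x,T(u,w)]=T(xu,w)+T(u,xw)$ for $x\in\fu$. A nonzero weight
of $\fu$ has the form $\mu=\nu+\epsilon_j$, where $j\in\pm\fI$ and $\nu$ is a
weight of $V$. An element $x\in\fu_\mu$ can be nonzero only on $V_{-\epsilon_j}$
and $V_{-\nu}$. By skewness, it is determined by $xv_{-j}$. Hence
\begin{equation}\label{uroots}
\begin{split}
\fu_{\nu+\epsilon_j}&=\{T(w,v_j)\mid w\in V_\nu\}\cong V_\nu
\qquad(\nu\neq\pm\epsilon_j),\\
\fu_{2\epsilon_j}&=\{T(v_ja,v_j)\mid\bar a=-\varepsilon a\}
\subset[\fu_{\epsilon_j-\epsilon_k},\fu_{\epsilon_j+\epsilon_k}]
\qquad(k\ne\pm j).
\end{split}
\end{equation}

\begin{lemma}\label{LVtorus}
$L(V)$ is a centerless locally Lie $G$-torus of the indicated type, and of type
$\mathrm A_\fI$ in the linear case.
\end{lemma}

\begin{proof}
Axioms (LT1)--(LT3) can be read off from the root spaces. Let $H_\lambda$ act on
$V_\nu$ as $(\lambda,\nu)$. In the linear case, (LT4) follows from
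$[aE_{ij},a^{-1}E_{ji}]=H_{\epsilon_i-\epsilon_j}$, where the $E_{ij}$ are matrix
units. Similarly, the root vectors $v_{-j}\mapsto v_ja$ and
$v_j\mapsto v_{-j}a^{-1}$ in $\fu_{\pm2\epsilon_j}$ have bracket $H_{\epsilon_j}$.

Let $0\ne w\in V_\nu^g$ with $\nu\neq\pm\epsilon_j$, and let
$w'\in V_{-\nu}^{-g}$ satisfy $h(w,w')=1$. If $\nu\ne0$, evaluation on $w$ and
$w'$ gives $T(w',w)=-H_\nu$. If $\nu=0$, then $w'=w\,h(w,w)^{-1}$ and
$T(w',w)=0=-H_0$. With $\eta=h(v_j,v_{-j})=\pm1$, we get
$$[T(w,v_j),T(w',v_{-j})]=-\varepsilon T(v_j,v_{-j})+\eta T(w',w)
=-\eta H_{\nu+\epsilon_j}.$$
This proves (LT4). Every element of $L(V)$ kills $v_i$ for almost all $i$, and
$V_\nu=\fu_{\nu-\epsilon_i}v_i$ for $\nu\ne\pm\epsilon_i$. Hence a central element
is zero.
\end{proof}

\begin{theorem}\label{coord}
Every centerless locally Lie $G$-torus $L$ of infinite rank is graded isomorphic
to some $L(V)$.
\end{theorem}

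\begin{proof}
Indices in this proof lie in $\fI$. Different letters in a formula denote
different indices, which do not occur in the weights of the vectors $v,w$ in that
formula. We use throughout that a root has at most two nonzero coordinates.

By \cite{NS}, $\mathfrak g$ is the standard matrix algebra of type $\Delta^\red$.
Thus there are root vectors $e_{kl}\in L^0_{\epsilon_k-\epsilon_l}$ with
$[e_{kl},e_{lm}]=e_{km}$ and $[e_{kl},e_{lk}]=(\epsilon_k-\epsilon_l)^\vee$.
Outside type $\mathrm A$, there are also root vectors
$f_{kl}\in L^0_{-\epsilon_k-\epsilon_l}$ with
$$f_{kl}=-\varepsilon f_{lk},\qquad[f_{kl},e_{lm}]=f_{km},$$
where $\varepsilon=-1$ in type $\mathrm C$ and $\varepsilon=1$ otherwise. Indeed,
one can take $e_{kl}=E_{kl}-E_{-l,-k}$ and $f_{kl}=E_{-k,l}-\varepsilon E_{-l,k}$.

\smallskip

{\it Step 1: the module.} Let $\Omega=\{\epsilon_i\}_{i\in\fI}$ in type
$\mathrm A$, and $\Omega=\{0\}\cup\{\pm\epsilon_i\}_{i\in\fI}$ otherwise. For
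$\nu\in\Omega$ and $x\in L_{\nu-\epsilon_k}$, we have
$$[[x,e_{kl}],e_{lk}]=x,\qquad[[x,e_{kl}],e_{lm}]=[x,e_{km}].$$
Hence there is a $G$-graded space $V_\nu$ with graded bijections
$V_\nu\to L_{\nu-\epsilon_k}$, $v\mapsto v^k$, for all $k$ not occurring in $\nu$,
such that $[v^k,e_{kl}]=v^l$. Put $V=\bigoplus_{\nu\in\Omega}V_\nu$.

A root vector $x\in L_\mu$ commutes with $L_{\pm\epsilon_k\pm\epsilon_l}$ when
$k,l$ do not occur in $\mu$. Therefore
$$(xv)^k=[x,v^k]$$
defines $xv\in V$ independently of such $k$. For general $x\in L$, the same formula
applies for almost all $k$, and it makes $V$ a graded $L$-module. Define
$v_i\in V_{\epsilon_i}$ by $v_i^k=e_{ik}$. Since $e_{ij}v_j=v_i\neq0$, the module
is faithful by Lemma \ref{basic}(1).

\smallskip

{\it Step 2: the coordinates.} On $V_{\epsilon_i}$ we have
$e_{ij}e_{ji}=\mathrm{id}$ and $e_{kj}e_{ji}=e_{ki}$. Hence there is a $G$-graded
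space $A$ with graded bijections $A\to V_{\epsilon_i}$, $a\mapsto v_i(a)$, such
that $e_{ji}v_i(a)=v_j(a)$. Let $1\in A$ correspond to the $v_i$. The elements
$a_{ik}=v_i(a)^k$ satisfy
$$1_{ik}=e_{ik},\qquad[e_{ji},a_{ik}]=a_{jk},\qquad[a_{ik},e_{kl}]=a_{il}.$$
Define $va$ by $(va)^l=[v^k,a_{kl}]$. This does not depend on $l$, since
$[[v^k,a_{kl}],e_{lm}]=[v^k,a_{km}]$. It does not depend on $k$, since
$[v^k,[e_{km},a_{ml}]]=[v^m,a_{ml}]$. The map $v\mapsto va$ commutes with $L$, and
$v1=v$, $v_ia=v_i(a)$.

We may therefore define a graded product on $A$ by $v_i(ab)=v_i(a)b$, that is,
\begin{equation}\label{prod}
[a_{ik},b_{kl}]=(ab)_{il}.
\end{equation}
The Jacobi identity gives $[[v^k,a_{kl}],b_{lm}]=[v^k,(ab)_{km}]$. Thus $A$ is
associative and $V$ is a right $A$-module. By \eqref{sl2}, right multiplication by
a nonzero homogeneous element is bijective on $A$. So $A$ is an associative torus.
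In type $\mathrm A$, the element $a_{ij}$ acts as $aE_{ij}$, and we conclude that
$L=L(V)$.

\smallskip

{\it Step 3: the involution.} Assume that the type is not $\mathrm A$. Define
$v_{-i}$ by $v_{-i}^k=f_{ik}$. By \eqref{sl2}, $f_{ij}$ maps $V_{\epsilon_j}$
bijectively to $V_{-\epsilon_i}$, and $f_{ij}v_j=v_{-i}$. Thus $v_{-i}$ is a free
generator of $V_{-\epsilon_i}$. Put $f_{kl}(a)=(v_{-k}a)^l$. Since
$e_{km}v_{-k}=-v_{-m}$, we have
\begin{equation}\label{fone}
[f_{kl}(a),b_{lm}]=f_{km}(ab),\qquad[f_{kl}(a),e_{km}]=f_{ml}(a).
\end{equation}
Define $\bar a$ by
\begin{equation}\label{bar}
f_{kl}(a)=-\varepsilon f_{lk}(\bar a).
\end{equation}
By \eqref{fone}, we can change $k$ and $l$ one at a time without changing
$\bar a$. Hence $\bar a$ is independent of the ordered pair $(k,l)$, and so
$\bar{\bar a}=a$. Also $\bar1=1$.

Equations \eqref{fone} and \eqref{bar} give
$[f_{kl}(a),b_{km}]=f_{ml}(\overline{\bar ab})$. For $a=1$, this says that
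$b_{km}v_{-k}=-v_{-m}\bar b$. Multiplying on the right by $a$, we obtain
\begin{equation}\label{ftwo}
[f_{kl}(a),b_{km}]=f_{ml}(\bar ba).
\end{equation}
Thus $\overline{\bar ab}=\bar ba$, and we have a graded involution of $A$.

\smallskip

{\it Step 4: the hermitian form.} For $v\in V_\nu$ and $w\in V_{\nu'}$, the bracket
$[w^l,v^k]$ vanishes unless $\nu+\nu'=0$. So we can write
$$[w^l,v^k]=f_{kl}(h(v,w)).$$
Take the bracket of this equation with $b_{lm}$ and with $b_{km}$, and use
\eqref{fone} and \eqref{ftwo}. For $b=1$, we find that $h$ does not depend on
$k,l$. For general $b$, we find that $h$ is sesquilinear. Equation \eqref{bar}
gives $h(w,v)=\varepsilon\overline{h(v,w)}$, and \eqref{fone} gives
$h(v_i,v_{-i})=1$. Each $x\in L$ commutes with $f_{kl}(A)$ for $k,l$ outside a
finite set, so $x$ is skew for $h$. If $0\ne v\in V_0^g$, then
$$[v^l,v^k]=-(\ad v^k)^2e_{kl}\ne0$$
by \eqref{sl2}. Hence $h(v,v)\ne0$.

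We have now embedded $L$ in $\fu$. Let $j\in\pm\fI$ and
$\nu\in\Omega\setminus\{\pm\epsilon_j\}$. Applying \eqref{sl2} to the root vector
$v_{-j}^k$, we see that $x\mapsto xv_{-j}$ maps $L_{\nu+\epsilon_j}$ onto $V_\nu$.
By \eqref{uroots}, it follows that $L=L(V)$. Finally,
$V_0\cong L_{-\epsilon_k}$ satisfies the condition for the type of $L$. In types
$\mathrm B$ and $\mathrm D$, the equality $\fu_{2\epsilon_j}=L_{2\epsilon_j}=0$
forces the involution to be trivial.
\end{proof}

\begin{lemma}\label{centroidV}
The homogeneous centroid elements of $L(V)$ are the multiplications by homogeneous
central elements $z\in A$, with $\bar z=z$ in the unitary case.
\end{lemma}

\begin{proof}
Such multiplications lie in the centroid. Conversely, let
$a_{kl}\in\fu_{\epsilon_k-\epsilon_l}$ and $f_{kl}(a)\in\fu_{-\epsilon_k-\epsilon_l}$
send $v_l$ to $v_ka$ and $v_{-k}a$, respectively. They satisfy
\eqref{prod}--\eqref{bar}. If $\chi$ is in the centroid, then \eqref{prod} shows
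that $\chi(1_{kl})=z_{kl}$ with $z$ independent of $k,l$, and that
$(az)_{il}=\chi(a_{il})=(za)_{il}$. By \eqref{fone}, $\chi(f_{kl}(1))=f_{kl}(z)$.
Now \eqref{bar} gives $\bar z=z$.
\end{proof}

\section{Derivations}

Let $L$ have any rank, and fix a nonzero form $(\cdot,\cdot)$ on it. A derivation
is {\bf locally inner} if it agrees with an inner derivation on each finite
subset. Let $\Der^{\mathrm{gr}}L$ be the span of the homogeneous derivations, and
let $\bar L$ be the span of the homogeneous locally inner ones. If $a=\ad u$ on
$X\cup dX$, then $[d,a]=\ad(du)$ on $X$. So $\bar L$ is an ideal of
$\Der^{\mathrm{gr}}L$. Its elements are skew and commute with the centroid, and
$\chi^\gamma\bar L=\bar L$. For $G=0$, the following result should be compared with
Neeb's description of the derivations in \cite{N1}.

\begin{proposition}\label{der}
We have $\bar L_\mu=L_\mu$ for $\mu\ne0$, and
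$$\Der^{\mathrm{gr}}L=\bar L\oplus\bigoplus_{\gamma\in\Gamma}
\{\chi^\gamma\partial_\theta\mid\theta\in\Hom(G,F)\}.$$
For $\gamma\in\Gamma$, we have
$\bar L_0^\gamma=\{\chi^\gamma\partial_\phi\mid\phi\in\Hom(Q,F)\}$. Moreover, each
$a\in\bar L$ has the following property:
\begin{equation}\label{good}
\text{for all large $\pi$, there is $a_\pi\in K_\pi$ with $a=\ad a_\pi$ on $K_\pi$.}
\end{equation}
\end{proposition}

\begin{proof}
Inner derivations satisfy \eqref{good}, and derivations satisfying \eqref{good} are
locally inner. Let $d$ be a derivation of degree $(\mu,g)$.

If $\mu\ne0$, choose $\nu\in\Delta^\red$ with $\langle\mu,\nu\rangle\neq0$. Then
$\langle\mu,\nu\rangle d=[\ad\nu^\vee,d]=-\ad(d\nu^\vee)$, so $d$ is inner.

Let $\mu=0$ and $g\notin\Gamma$. By Lemma \ref{limit}(3) and Theorem \ref{quoted},
$d$ is inner on $L_\pi$ for all large $\pi$. Thus $d-\ad u$ maps $K_\pi$ into its
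center for some $u\in K_\pi$. Since $K_\pi$ is perfect, $d-\ad u$ vanishes on it.
So $d$ satisfies \eqref{good}.

Let $\mu=0$ and $g\in\Gamma$. Lemma \ref{limit}(2), applied to $(\chi^g)^{-1}d$,
gives
$$d=\chi^g\partial_\phi+\chi^g\partial_\theta,\qquad
\phi\in\Hom(Q,F),\quad\theta\in\Hom(G,F).$$
On $K_\pi$, the derivation $\partial_\phi$ agrees with a linear combination $u$ of
the coroots of $K_\pi$, and $\chi^gu\in K_\pi$ as soon as $g\in G'$. Hence
$\chi^g\partial_\phi$ satisfies \eqref{good}.

It remains to show that $\theta=0$ if $\chi^g\partial_\theta$ is locally inner. In
that case, $\partial_\theta$ is locally inner. For $s\in S$, it agrees on
$L_\alpha^0+L_\alpha^s$ with an element of $L$, which we may take in $L_0^0$. Such
an element acts on $L_\alpha$ by a single scalar. Thus $\theta(s)=\theta(0)=0$, and
$S$ generates $G$.
\end{proof}

For $d=\chi^\gamma\partial_\theta$, we have
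$(dx,y)+(x,dy)=-\theta(\gamma)(\chi^\gamma x,y)$. Moreover,
\begin{equation}\label{witt}
[\chi^\gamma\partial_\theta,\chi^{\gamma'}\partial_{\theta'}]
=\chi^\gamma\chi^{\gamma'}
\big(\theta(\gamma')\partial_{\theta'}-\theta'(\gamma)\partial_\theta\big).
\end{equation}
Hence the homogeneous skew derivations span the algebra
$$\fS=\bar L\rtimes\fD,\qquad\fD=\bigoplus_{\gamma\in\Gamma}\fD^\gamma,\qquad
\fD^\gamma=\{\chi^\gamma\partial_\theta\mid\theta\in\Hom(G,F),\ \theta(\gamma)=0\}.$$
Note that $[\fD^\gamma,\fD^{-\gamma}]=0$ by \eqref{witt}. If $a\in\bar L$ has
$G$-degree $g$, then
\begin{equation}\label{act}
[\chi^\gamma\partial_\theta,a]=\theta(g)\chi^\gamma a.
\end{equation}

\begin{proposition}\label{extend}
The form of $L$ extends to a form on $\bar L$ for which $\fD$ acts by skew
derivations.
\end{proposition}

\begin{proof}
Consider the families $(r_\pi)$ of scalars defined for all large $\pi$, and
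identify two families that eventually agree. They form a vector space in which the
constant family $1$ is nonzero. Choose a linear functional $\operatorname{Lim}$ on
this space with $\operatorname{Lim}1=1$.

The element $a_\pi$ in \eqref{good} is unique modulo $Z(K_\pi)$, and $Z(K_\pi)$ is
orthogonal to $K_\pi$. Hence
$$(a,b):=\operatorname{Lim}\,(a_\pi,b_\pi)\qquad(a,b\in\bar L)$$
is well defined, bilinear and symmetric. It extends the form of $L$, since we may
take $a_\pi=a$ for $a\in L$. If $a$ is homogeneous, we may take $a_\pi$ of the same
degree. For large $\pi$, we may also take
$$[a,b]_\pi=[a_\pi,b_\pi],\qquad(\chi^\gamma a)_\pi=\chi^\gamma a_\pi.$$
Therefore the extension is graded and invariant, and each $\chi^\gamma$ is
symmetric for it. For $d=\chi^\gamma\partial_\theta\in\fD$, equation \eqref{act} now
gives $([d,a],b)+(a,[d,b])=-\theta(\gamma)(\chi^\gamma a,b)=0$.
\end{proof}

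\begin{proposition}\label{barV}
If $L=L(V)$, then $\bar L$ is the image of $\fu$ in $\Der L$.
\end{proposition}

\begin{proof}
We have $\fu=L+\fu_0$, and $L$ is an ideal of $\fu$. Let $N\in\fu_0^g$. If
$g\notin\Gamma$, then $\ad N\in\bar L$ by Proposition \ref{der}. If $g\in\Gamma$,
Lemma \ref{centroidV} reduces us to $g=0$. Then $N$ is a scalar on each
$V_{\epsilon_j}$. It is also a scalar on each line $V_0^{g'}$, and this scalar is
zero since $N$ is skew and $h$ is nonzero on the line. Thus $\ad N$ is a scalar on
each $L_\mu$, $\mu\in\Delta$. So $\ad N=\partial_\phi$ with $\phi\in\Hom(Q,F)$, and
$\ad N\in\bar L$.

Conversely, let $a\in\bar L_0^g$. The homogeneous spaces of $V$ have dimension at
most $1$, so an $F$-linear map $N\colon V\to V$ of degree $(0,g)$ is given by at most
one scalar for each of them. For homogeneous $v,w\in V$, $b\in A$ and $x\in L$,
consider the conditions
$$N(vb)=(Nv)b,\qquad N(xv)-x(Nv)=a(x)v,\qquad h(Nv,w)+h(v,Nw)=0,$$
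the last one only in the unitary case. Each is a linear equation in finitely many
of these scalars. Any finite set of the equations has a solution in $L_0^g$, because
$a$ is locally inner. An inconsistent system of linear equations has an inconsistent
finite subsystem. Hence there is a common solution $N\in\fu_0^g$, and $a=\ad N$.
\end{proof}

\section{Examples of tame LEALAs}

We keep $L$ and its form, and fix an extension as in Proposition \ref{extend}.

\begin{definition}
A graded subalgebra $E$ with $L\subset E\subset\fS$ is {\bf admissible} if the
homomorphisms $\phi$ with $\partial_\phi\in E$ separate the points of $\Lambda$.
\end{definition}

Since $G$ is torsion-free, $\fS$ itself is admissible. Let $E$ be admissible, and
let $D$ be its image under the projection $\fS\to\fD$. Define
$\sigma\colon\bar L\times\bar L\to D^*$ and $c_\gamma(g)\in D^*$, for
$\gamma\in\Gamma$ and $g\in G$, by
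$$\sigma(a,b)(d)=([d,a],b),\qquad
c_\gamma(g)(\chi^{\gamma'}\partial_\theta)=\delta_{\gamma,\gamma'}\,\theta(g).$$
By \eqref{act}, for $a$ of $G$-degree $g$, we have the finite sum
\begin{equation}\label{sigma}
\sigma(a,b)=\sum_{\gamma\in\Gamma}(\chi^\gamma a,b)\,c_\gamma(g).
\end{equation}
Let $C$ be the span of all $c_\gamma(g)$, where $c_\gamma(g)$ has degree
$(0,-\gamma)$. Each $c_\gamma$ is additive and $S$ generates $G$, so \eqref{sigma}
shows that the values of $\sigma$ span $C$. By Proposition \ref{extend}, $\sigma$ is
a central $2$-cocycle, and for the coadjoint action of $D$ we have
$$d\cdot\sigma(a,b)=\sigma([d,a],b)+\sigma(a,[d,b]).$$
Thus $C$ is a $D$-module, and $D$ acts by derivations on the central extension
$C\oplus\bar L$. We form the semidirect product $C\oplus\bar L\oplus D$. For
$x_i=c_i+a_i+d_i$, its bracket and a graded symmetric bilinear form are given by
\begin{align*}
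[x_1,x_2]_0&=\sigma(a_1,a_2)+d_1\cdot c_2-d_2\cdot c_1+[a_1+d_1,a_2+d_2]_{\fS},\\
\cB_0(x_1,x_2)&=(a_1,a_2)+c_1(d_2)+c_2(d_1).
\end{align*}
The form is invariant, because the expression
$$\cB_0([x_1,x_2]_0,x_3)=([a_1,a_2],a_3)
+\sum_{\text{cyclic}}\Big(([d_1,a_2],a_3)+c_1([d_2,d_3])\Big)$$
is unchanged by cyclic permutations. The subspace $C\oplus E$ is a subalgebra.

Put $\fo=E/L$. This algebra lies in $Q$-degree $0$, so
$\fo=\bigoplus_{g\in G}\fo^g$. Through the surjections $E\to\fo\to D$, we regard $C$
as a submodule of $\fo^*$ and of $E^*$.

\begin{definition}
A {\bf twisting pair} $(\tau,\psi)$ for $E$ consists of a $2$-cocycle
$\tau\colon\fo\times\fo\to C$ of degree $0$ and a graded symmetric bilinear form
$\psi$ on $\fo$, not necessarily invariant, such that
\begin{itemize}
\item[(T1)] $\tau(\fo^0,\fo)=0$;
\item[(T2)] $\tau(x,y)(z)+\psi([x,y],z)$ is unchanged by cyclic permutations of
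$x,y,z$.
\end{itemize}
\end{definition}

These conditions are linear, and $(0,0)$ satisfies them. Note that $D\cdot C^0=0$,
since $[\fD^\gamma,\fD^{-\gamma}]=0$. It follows that a linear map
$\beta\colon\fo\to C$ of degree $0$ gives a twisting pair
$$\tau_\beta(x,y)=x\cdot\beta(y)-y\cdot\beta(x)-\beta([x,y]),\qquad
\psi_\beta(x,y)=\beta(x)(y)+\beta(y)(x);$$
the expression in (T2) is the cyclic sum of $\beta(x)([y,z])$. We set
$$H(E)=\{\text{twisting pairs}\}\big/\{(\tau_\beta,\psi_\beta)\}.$$

\begin{example}\label{exLEALA}
For a twisting pair $(\tau,\psi)$, let $\cL(E,\tau,\psi)$ be the space $C\oplus E$
with
$$[x,y]=[x,y]_0+\tau(x,y),\qquad\cB(x,y)=\cB_0(x,y)+\psi(x,y),\qquad
\cH=C^0\oplus E_0^0.$$
Here $\tau$ and $\psi$ are pulled back along $C\oplus E\to\fo$.
\end{example}

The cocycle condition on $\tau$ is equivalent to the Jacobi identity for this
bracket. Since
$$\cB([x,y],z)=\cB_0([x,y]_0,z)+\tau(x,y)(z)+\psi([x,y],z),$$
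condition (T2) is equivalent to the invariance of $\cB$.

\begin{proposition}\label{construct}
$\cL=\cL(E,\tau,\psi)$ is a tame LEALA with $\cL_c=C\oplus L$ and $Z(\cL_c)=C$. Its
null dimension is the rank of $G$.
\end{proposition}

\begin{proof}
The space $C^0$ is central, and $\sigma(\bar L_0^0,\bar L)=0$ by \eqref{sigma}.
Together with (T1), this shows that $c+\partial_\phi\in\cH$ acts in degree $\xi$ as
$\phi(\xi)$. By admissibility, $\Lambda$ embeds in $\cH^*$, and the homogeneous spaces
are the root spaces. This is (A1).

Let $c+e$ lie in the radical of $\cB$. For $u,v\in L$, we get
$0=\cB(c+e,[u,v])=(eu,v)$, so $e=0$. Then $c(E)=0$, so $c=0$. This is (A2).

A root $\xi=(0,g)$ has $t_\xi=c_0(g)$, and so is isotropic. Let $\xi=(\mu,g)$ be a
root with $\mu\neq0$. Then $\cL_\xi=L_\mu^g$ by Proposition \ref{der}. With $x,y$ as in
(LT4), equation \eqref{txi} shows that any root $(\nu,g')$ takes the value
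$\langle\nu,\mu\rangle/(x,y)$ on $t_\xi$. Hence $R^\times$ consists of the roots with
$\mu\ne0$, and (A4) holds. Root strings in $\Delta\cup\{0\}$ are bounded, which gives
(A3). By \eqref{sl2}, $L_0^s\ne0$ for $s\in S$. Thus $S\subset R^0\subset G$, which
gives the null dimension.

The core lies in $C\oplus L$ and projects onto $L$. For $s\in S$, choose
$x_s\in L_\alpha^s$ and $y_s\in L_{-\alpha}^{-s}$ whose bracket in $L$ is
$\alpha^\vee$. In $\cL$, we have
$$[x_s,(\chi^\gamma)^{-1}y_s]=(\chi^\gamma)^{-1}\alpha^\vee+(x_s,y_s)\,c_\gamma(s).$$
Subtracting the same equation for $s=0$, we find that $c_\gamma(s)\in\cL_c$. Hence
$\cL_c=C\oplus L$. Its centralizer is $C$, since $E$ acts faithfully on $L$.
\end{proof}

\section{Classification of the tame LEALAs}

\begin{definition}
A {\bf realization} of an admissible algebra $E$ is a tame LEALA $\cL$ with an
embedding $\Lambda\subset\cH^*$ such that $R\subset\Lambda$, and a graded epimorphism
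$\rho\colon\cL\to E$ such that
$$\ker\rho=Z(\cL_c),\qquad\rho(\cL_c)=L,\qquad
\cB(x,y)=(\rho x,\rho y)\quad(x,y\in\cL_c).$$
Two realizations are {\bf equivalent} if there is a graded isometric isomorphism of
Lie algebras $\Phi\colon\cL\to\cL'$ with $\rho'\Phi=\rho$.
\end{definition}

The projection onto $E$ makes $\cL(E,\tau,\psi)$ a realization.

\begin{lemma}\label{isreal}
Every tame LEALA is a realization of an admissible algebra $E$ for its centerless
core.
\end{lemma}

\begin{proof}
By \cite[\S4]{MY2}, the core is an ideal, the group $\Lambda=\langle R^\times\rangle$
has a decomposition $Q\oplus G$ with $G$ torsion-free, and the root space decomposition
makes $\cL_c$ a locally Lie $G$-torus. Put $Z=Z(\cL_c)$ and $L=\cL_c/Z$. Since the core
is perfect, $\cB(Z,\cL_c)=0$. So $\cB$ induces a nonzero form on $L$.

Let $\rho\colon\cL\to\Der L$ be the adjoint action. If $\rho(x)=0$, then
$[x,\cL_c]\subset Z$, so $[x,\cL_c]=0$ by perfectness. By tameness, $\ker\rho=Z$. A root
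space of weight outside $\Lambda$ would centralize the core, and hence lie in the core,
which is impossible. Thus $R\subset\Lambda$, and $E=\rho(\cL)$ is a graded subalgebra
of $\fS$ containing $L$. It is admissible because $\cH$ separates the points of
$\Lambda\subset\cH^*$.
\end{proof}

\begin{theorem}\label{classify}
The assignment $(\tau,\psi)\mapsto\cL(E,\tau,\psi)$ induces a bijection from $H(E)$
onto the set of equivalence classes of realizations of $E$.
\end{theorem}

\begin{proof}
Let $(\cL,\rho)$ be a realization. Since $\ker\rho$ is orthogonal to the core, we can
define
$$\jmath\colon\cL_c\longrightarrow E^*,\qquad\jmath(x)(\rho w)=\cB(x,w)\quad(w\in\cL).$$
This map is injective by (A2). For $x,y\in\cL_c$, $w\in\cL$ and $e\in E$, we have
\begin{equation}\label{j}
\jmath([x,y])(e)=(e(\rho x),\rho y),\qquad
\jmath([w,x])=\rho(w)\cdot\jmath(x),\qquad
\jmath(x)|_L=(\rho x,\,\cdot\,).
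\end{equation}
The core is perfect. So the first formula shows that the image under $\jmath$ of each
homogeneous space of $\cL_c$ depends only on $L$ and $E$.

Let $\cM=\cL(E,0,0)$, with the corresponding maps $\rho_0$ and $\jmath_0$. Then
$\Phi=\jmath_0^{-1}\jmath$ is a graded linear bijection $\cL_c\to\cM_c$. The third
formula in \eqref{j} gives $\rho_0\Phi=\rho$. Choose a graded complement $U$ of $\cL_c$
in $\cL$, and put $\Phi(u)=\rho(u)\in E\subset\cM$ for $u\in U$. Since
$\ker\rho\subset\cL_c$, we obtain a graded linear bijection $\cL\to\cM$ with
$\rho_0\Phi=\rho$. We use it to identify the two vector spaces, so that $\rho=\rho_0$
and $\jmath=\jmath_0$.

The two bilinear forms agree when one argument lies in the core, by the definition of
$\jmath$. The same holds for the two brackets, by the second formula in \eqref{j}.
Moreover, the difference of the brackets takes values in $\ker\rho=C$. Hence
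$$[x,y]=[x,y]_0+\tau(x,y),\qquad\cB=\cB_0+\psi,$$
where $\tau\colon\fo\times\fo\to C$ is alternating of degree $0$, and $\psi$ is a graded
symmetric bilinear form on $\fo$. As noted after Example \ref{exLEALA}, $\tau$ is a
cocycle and (T2) holds. If $t\in\cH$ and $\rho(t)=\partial_\phi$, then
$\xi(t)=\phi(\xi)$ for the degrees $\xi$ of $L$, and so for all $\xi\in\Lambda$. Thus $t$
acts in the same way for both brackets, which is (T1). This proves surjectivity.

Now let $\Phi\colon\cL(E,\tau',\psi')\to\cL(E,\tau,\psi)$ be an equivalence. Then
$\Phi-\mathrm{id}$ takes values in $C$. The common core is perfect with center $C$, so
$\Phi$ fixes it pointwise. Hence $\Phi=\mathrm{id}+\beta$ for a linear map
$\beta\colon\fo\to C$ of degree $0$. Any map of this shape is bijective. Since $C$ is
abelian and isotropic, it preserves brackets exactly when $\tau'=\tau+\tau_\beta$, and
it preserves forms exactly when $\psi'=\psi+\psi_\beta$.
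\end{proof}

An {\bf isomorphism of LEALAs} is an isomorphism of Lie algebras that maps $\cH$ onto
$\cH'$ and preserves the form up to a nonzero scalar. An {\bf isomorphism of pairs}
$(L,E)\to(L',E')$ is an isomorphism $f\colon L\to L'$ that is graded along some group
isomorphism $\Lambda\to\Lambda'$ and satisfies $fEf^{-1}=E'$.

\begin{proof}[Proof of Theorems \ref{introcore} and \ref{main}]
Part (1) of Theorem \ref{main} is Proposition \ref{construct}. Part (2) follows from
Lemma \ref{isreal} and Theorem \ref{classify}.

An isomorphism of pairs $f$ multiplies the form by a scalar, by Lemma \ref{basic}(2).
Composing $\rho$ with conjugation by $f$ and rescaling $\cB$, we turn a realization of
$E$ into one of $E'$. In this way, the automorphisms of $(L,E)$ act on the set $H(E)$.
An isomorphism of LEALAs respects root spaces and cores, so it induces an isomorphism of
pairs $f$. After transport by $f$, it becomes an equivalence. Conversely, transport
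followed by an equivalence is an isomorphism of LEALAs. This proves (3).

By (1) and (2), the centerless cores of tame LEALAs are exactly the centerless locally
Lie $G$-tori. Theorem \ref{introcore} now follows from Lemma \ref{LVtorus}, Theorem
\ref{coord} and Proposition \ref{barV}.
\end{proof}

\begin{remark}
If $G=0$, then $C=0$ and $\fo$ is abelian. So $H(E)$ is the space of symmetric bilinear
forms on $\fo$, in agreement with \cite{MY1} and \cite[\S5]{MY2}. If $L$ has finite type,
then $\bar L=L$, $\fo=D$, and $C$ is the whole graded dual of $D$. Taking
$\beta(x)=-\frac12\psi(x,\cdot)$, we can arrange that $\psi=0$, and we recover the
algebras of \cite{Ne3}. In general, $\psi$ cannot be removed, since every $\psi_\beta$
vanishes on pairs of elements of $(E\cap\bar L)/L$.
\end{remark}

\section{LEALAs of null dimension $1$}

Let $G$ be any nonzero subgroup of $\Q$. Then $\fD=F\partial$, where $\partial$ acts in
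$G$-degree $g$ as $g$. The admissible algebras are
$$E=E'\oplus Fd,\qquad d=\partial+p,$$
where $p\in\bar L_0^0$ and $E'$ is a graded subspace with $L\subset E'\subset\bar L$.
To see that each such subspace is a subalgebra, recall that $L_\pi$ is a loop algebra
for large $\pi$ \cite[\S3]{MY2}. Its space of weight $0$ is therefore abelian. By
\eqref{good}, $\bar L_0$ is abelian too. In particular, $\fo'=E'/L$ is an abelian ideal
of $\fo$. Also, $C=Fc$ is a trivial module, where $c(d)=1$ and $c(\fo')=0$.

\begin{theorem}\label{dimone}
Restriction of $\psi$ identifies $H(E)$ with the space of all graded symmetric bilinear
forms on $\fo'$. In $\cL(E,\tau,\psi)$, we have
\begin{equation}\label{heis}
[x,y]=g\big((x,y)+\psi(x,y)\big)c\qquad
\big(x\in(E')_0^g,\ y\in(E')_0^{-g}\big).
\end{equation}
\end{theorem}

\begin{proof}
In $\fo$, we have $[x,y]=c(x)[d,y]-c(y)[d,x]$, and $\ad d$ acts on $\fo^g$ as $g$. Write
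$\tau(x,y)=\kappa(x,y)c$. Since $[\fo,\fo]$ has no component of degree $0$, conditions
(T1) and (T2) for the triple $d,x,y$ give
$$\kappa(x,y)=\psi([d,x],y).$$

Conversely, let $\psi$ be any graded symmetric bilinear form on $\fo$, and define
$\kappa$ by this formula. Then $\kappa$ is alternating and graded, and (T1) holds. The
cyclic sum of $\kappa([x,y],z)$ equals the cyclic sum of
$c(x)\big(\kappa([d,y],z)+\kappa(y,[d,z])\big)$, which is zero. So $\tau$ is a cocycle.
The expression in (T2) is the cyclic sum of $c(x)\kappa(y,z)$, so (T2) holds.

Thus twisting pairs correspond to arbitrary $\psi$. The forms $\psi_\beta$ are the forms
$b\otimes c+c\otimes b$ with $b\in(\fo^0)^*$. These are exactly the graded symmetric
bilinear forms that vanish on $\fo'\times\fo'$. Finally, \eqref{heis} follows from
\eqref{sigma} and the formula for $\kappa$.
\end{proof}

Every graded symmetric bilinear form on $\fo$ extends to $\fS/L$. Hence each tame LEALA
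of null dimension $1$ lies between a minimal one, with $E'=L$, and a {\bf maximal} one,
with $E=\fS$. For $G=\Z$, this is the description obtained in \cite{MY2}. Theorem
\ref{dimone} also covers groups such as $\Z[1/2]$ and $\Q$.

All maximal algebras for $L$ have the same quotient $\fS$ by the center. The following
corollary shows that the uniqueness of maximal LALAs mentioned in
\cite[Remark 8.13]{MY2} holds only after passing to this quotient.

\begin{corollary}
Let $L$ be a locally loop algebra with infinite index set $\fI$, and put
$\mathfrak m=|F|^{|\fI|}$. The maximal LALAs with centerless core $L$ fall into exactly
$2^{\mathfrak m}$ isomorphism classes of Lie algebras.
\end{corollary}

\begin{proof}
Since $\dim L=|\fI|$, we have $|\End_FL|=\mathfrak m$. Thus $\dim\fo\le\mathfrak m$, and
there are at most $|F|^{\mathfrak m}=2^{\mathfrak m}$ classes.

Multiplication by $t^2$ lies in the centroid. By Proposition \ref{der},
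$\bar L_0^{\pm2}\cong\Hom(Q,F)$, which has dimension $\mathfrak m$ by the
Erd\H os--Kaplansky theorem. Hence $\dim\fo^{\pm2}=\mathfrak m$. There are
$2^{\mathfrak m}$ pairings $\fo^2\times\fo^{-2}\to F$. Extend each of them symmetrically,
and by zero in all other degrees, to a form $\psi$. Let $\cL_\psi$ be the resulting
maximal LALA.

The core is perfect and $\fo$ is metabelian, so the core is the second derived algebra
of $\cL_\psi$. Thus any isomorphism of Lie algebras
$\Phi\colon\cL_{\psi_1}\to\cL_{\psi_2}$ induces an automorphism of $L$. Suppose that this
automorphism is the identity. Then $x$ and $\Phi x$ act on $L$ in the same way, so
$\Phi x-x\in Fc$ for all $x$. As $c$ is central, $\Phi$ fixes the core pointwise, and
$[\Phi x,\Phi y]=[x,y]$ in $\cL_{\psi_2}$. Applying $\Phi$ to \eqref{heis} with $g=2$, we
get $\psi_1=\psi_2$.

Consequently, two isomorphisms from a fixed $\cL_\psi$ onto members of the family have
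the same target if they induce the same automorphism of $L$. So each isomorphism class
contains at most $\mathfrak m$ members of the family, and there are $2^{\mathfrak m}$
classes.
\end{proof}

\end{document}
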